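\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\def\HR{H_{\!R}(1,3)}
\def\HG{H_{\!G\!H}(3)}
\def\SG{S_{\!G}(3)}
\def\lla{\left\langle}
\def\rra{\right\rangle}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\res}[1]{\par\medskip\noindent$\bullet$ #1: ---\par\nobreak\noindent}

\begin{document}
\begin{frontmatter}

\title{The Hilbert Space Picture of Contractions from the $SO(2,4)$ Quantum
Relativity Symmetry: Which Theories are Retrieved, and from Which Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we take the contractions of the quantum relativity symmetry
$SO(2,4)$, traced by Kong and Payne for Lie algebras and coset spaces, to the
level of unitary representations. Every representation of the covariant
Heisenberg-Weyl symmetry $\HR$ with a nonzero central charge is obtained as a
strong limit on a fixed Hilbert space, together with its dynamics for quadratic
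Hamiltonians and an error bound uniform in the ratio of the two fundamental
scales. We prove the converse too: the only irreducible representations of
$SU(2,2)$ with such a limit form one family of induced representations.
Finally, we determine all irreducible unitary representations, tempered or not,
that are retrieved for $ISO(1,4)$, for $\HR$, for its classical limit, and for
the two Galilean symmetries. The scalar complementary series of dimension
$0<\Delta<1$ at zero momentum is lost, as is a family of characters at the
Lorentz covariant classical level. Everything else is retrieved, whichever
sequence of contractions is taken.
\end{abstract}
\end{frontmatter}

\section{Introduction}
In Ref.\cite{KP}, Kong and Payne placed the known relativity symmetries,
quantum and classical, below the single symmetry $SO(2,4)$. Its algebra, a real
form of the one of Yang \cite{Y}, is
\begin{equation}
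[J_{RS},J_{MN}]=-i(\eta_{SM}J_{RN}-\eta_{RM}J_{SN}+\eta_{RN}J_{SM}-\eta_{SN}J_{RM})\;,
\end{equation}
with indices from 0 to 5 and $\eta=\mathrm{diag}(-1,1,1,1,1,-1)$. Their
contraction sequences are
\begin{equation}\label{chain}
SO(2,4)\to\left\{\begin{array}{c}ISO(1,4)\\ \mbox{directly}\\ ISO(2,3)\end{array}\right\}
\to\HR\to\left\{\begin{array}{c}S(1,3)\\ \HG\end{array}\right\}\to\SG\;.
\end{equation}
Here $\HR$ is the symmetry of covariant quantum mechanics, $S(1,3)$ is its
classical limit, and $\HG$ and $\SG$ are their Galilean counterparts. They
followed the algebras and the space and phase space cosets along these
sequences, and left the Hilbert spaces and the dynamics at the $SO(2,4)$ level
open.

A quantum theory, however, is given by a unitary representation, and a
contraction of algebras does not say which representations are limits. We
answer three questions about this. The first is whether covariant quantum
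mechanics comes from a unitary $SO(2,4)$ theory. It does, with any spin content,
and the $SO(2,4)$ theory can be written on the same Hilbert space. The second is
whether that theory is unique. Starting from \emph{arbitrary} irreducible
representations with such a limit, we show that they must belong to the family
we construct. The third is whether $SO(2,4)$ includes all the lower-level
theories. It does not, and we give the exact list of exceptions (Table~1). The
second and third answers are the main results.

Contractions of representations go back to In\"on\"u and Wigner \cite{IW}. They
have been worked out for the de Sitter groups \cite{MN}, for principal series
going to Cartan motion groups \cite{DR,Ca}, and for $SU(2)$ going to the
Heisenberg group \cite{R}. Our definitions follow these works. For contractions
that keep a maximal compact subgroup there is now a complete theory of tempered
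representations \cite{A,CHR}. The contractions here keep the noncompact Lorentz
group, and the exceptions all lie among the nontempered representations. The
closest uniqueness result we know is that of Evans \cite{E} for massive
particles from positive energy representations of $SO(2,3)$; see Ref.\cite{N}
for recent work on that limit. Within the quantum relativity program,
Ref.\cite{BKT} takes a pseudo-unitary representation of $\HR$ to the lower
levels, without connecting it to $SO(2,4)$. Closest to our explicit operators is
the spinless realization of Martini\'c Bila\'c, Meljanac and Mignemi \cite{MMM},
which is essentially the case $\alpha=0$, $S_{\mu\nu}=0$ of Eq.(\ref{real})
below. That work is algebraic. To our knowledge, neither the converse nor the
classification has been given before.

We begin, in the next section, with the groups, their representations, and the
notion of limit. Section 3 constructs the $SO(2,4)$ theories and proves their
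uniqueness. Section 4 determines what is retrieved at each level. Section 5
discusses the meaning of the results for $\hbar$, and Section 6 concludes.

\section{\boldmath $(1+3)$D Quantum Relativity Symmetry, Its Representations, and Limits}
As in Ref.\cite{KP}, take $X_\mu=\frac1pJ_{\mu4}$, $E_\mu=-\frac1\lambda J_{\mu5}$
and $F=-\frac1{\lambda p}J_{45}$. With $a=p^{-2}$ and $b=\lambda^{-2}$, the two
Lorentz vectors and the scalar satisfy
\begin{equation}\label{alg}
\begin{gathered}{}
[X_\mu,X_\nu]=iaJ_{\mu\nu}\;,\qquad [E_\mu,E_\nu]=-ibJ_{\mu\nu}\;,\qquad
[X_\mu,E_\nu]=i\eta_{\mu\nu}F\;,\\
[X_\mu,F]=-iaE_\mu\;,\qquad [E_\mu,F]=-ibX_\mu\;.
\end{gathered}
\end{equation}
This makes sense for all $a,b\ge0$. To include spinors, we take the group
$G_{a,b}$ to be $SU(2,2)$ for $ab>0$, $ISO(1,4)=\mathbb R^5\rtimes Spin(1,4)$
for $b=0<a$, $ISO(2,3)=\mathbb R^5\rtimes Spin(2,3)$ for $a=0<b$, and
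$\HR=H(1,3)\rtimes L$ for $a=b=0$. Here $L=SL(2,\mathbb C)$, and $V$ will denote
Minkowski space. The limit $k_x,k_p\to\infty$ of $X^c=X/k_x$ and $E^c=E/k_p$
gives $S(1,3)=((V\oplus V)\rtimes L)\times\mathbb R$, with $F$ generating the
last factor. The groups $\HG$ and $\SG$ are extensions of $SU(2)$ by nilpotent
normal subgroups.

The irreducible unitary representations $\tau$ of $L$ have labels
$(l_0,l_1)\sim(-l_0,-l_1)$ and Casimir invariants $l_0^2+l_1^2$ and $l_0l_1$.
They are the principal series ($2l_0\in\mathbb Z$, $l_1$ imaginary), the
complementary series $\tau_s=(0,s)$ with $0<s<1$, and the trivial representation
$(0,1)$. A nontrivial $\tau$ contains each spin $|l_0|,|l_0|+1,\dots$ once. We
write $S_{\mu\nu}$ for its generators. By the Stone-von Neumann theorem, the
irreducible representations of $\HR$ with $F\ne0$ are the following.
\res{The quantum representations $\Sigma(\hbar,\tau)$, $\hbar\neq0$, on $L^2(V)\otimes\tau$}
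\begin{equation}\label{sigma}
X_\mu=\hbar y_\mu\;,\quad E_\mu=\Pi_\mu\equiv-i\partial_\mu\;,\quad F=\hbar\;,\quad
J_{\mu\nu}=y_\mu\Pi_\nu-y_\nu\Pi_\mu+S_{\mu\nu}\;.
\end{equation}

Those with $F=0$, and all those of $S(1,3)$ and of the $ISO$ groups, are induced
from a character $\chi$ of the nilpotent normal subgroup $N$ and an irreducible
representation $\zeta$ of its little group \cite{Fo}. A representation is
\emph{tempered} if it is weakly contained in the regular one. If $\zeta$ is
tempered, so is the induced representation. Indeed, it is then weakly contained
in the one induced from $\chi$ on $N$, and $N$ is amenable.

A contraction to a group $G''$ is a sequence of smooth maps $\Phi_n$ from $G''$
to the higher-level group. Each relatively compact open set is embedded for
large $n$, and the pulled-back product and inverse converge to those of $G''$,
with all derivatives, on compact sets \cite{MN,DR}. For $G_{a,b}\to\HR$ we take
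\begin{equation}
\Phi(e^\xi\Lambda)=\exp_{a,b}(\xi)\,\Lambda\;,\qquad
\xi\in i\,\mathrm{span}_{\mathbb R}(X,E,F)\;,\quad\Lambda\in L\;,
\end{equation}
along any sequence $(a,b)\to0$. The required properties follow from the
Baker-Campbell-Hausdorff formula, since a dilation takes a compact set of $\xi$
to a small neighborhood of zero in an algebra with $a+b=1$. For the contractions
to the $ISO$ groups we use the same form, with $\Lambda$ in the retained $Spin$
group. For the lower steps we rescale the exponential coordinates of $N$, and
the boost velocity where Lorentz goes to Galilean, as the generators are
rescaled in Ref.\cite{KP}. Wherever $L$ survives, $\Phi_n$ is the identity on it.

We call a unitary representation $\rho$ of $G''$ a \emph{limit} of unitary
representations $\pi_n$ if for every vector $v$ there are vectors $v_n$ with
\begin{equation}\label{lim}
c_n(g)\equiv\lla v_n,\pi_n(\Phi_ng)v_n\rra\longrightarrow c(g)\equiv\lla v,\rho(g)v\rra
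\end{equation}
uniformly on compact sets. For a fixed group this is Fell convergence. It is a
weak requirement, which makes the uniqueness and exclusion results below
correspondingly strong. We need four facts, adapted from the standard ones for a
fixed group \cite{D}.
\res{Properties of limits}
(i) For irreducible $\rho$, it is enough to have weak$^*$ convergence in
$L^\infty(G'')$ for one $v\neq0$, with $v_n$ bounded. For a dense set of $v$,
the $v_n$ can be taken smooth and with $\lla v_n,uv_n\rra\to\lla v,uv\rra$ for
every polynomial $u$ in the rescaled generators.\\
(ii) If each $\rho^j$ in a family is a limit of some $\pi_n^j$, every
irreducible representation weakly contained in the family is a limit of some
$\pi_n^{j(n)}$.\\
(iii) If an irreducible $\rho$ is a limit of $\pi_n$, it is a limit of
irreducible components of the $\pi_n$, chosen outside any given null sets of
their direct integral decompositions.\\
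(iv) Every tempered irreducible $\rho$ is a limit of tempered irreducible
representations.\medskip

To see (i), put $\pi_n(\phi)=\int\phi(g)\pi_n(\Phi_ng)\,dg$ for
$\phi\in C_c^\infty(G'')$. A change of variables writes
$\pi_n(\phi)^*\,\pi_n(\Phi_ng)\,u\,\pi_n(\phi)$ as $\pi_n(\phi_{n,g})$. The
functions $\phi_{n,g}$ converge in $L^1$ to their counterparts for $G''$,
uniformly for $g$ in compact sets. Hence the vectors $\pi_n(\phi)v_n$ do what is
required for $\rho(\phi)v$. The latter are dense, and a diagonal choice gives
Eq.(\ref{lim}) for all vectors. The same computation shows that any weak$^*$
cluster point of normalized functions $c_n$ is positive definite on $G''$.

For (ii), a coefficient $c$ of the irreducible representation is a limit of
coefficients of single members of the family (Ref.\cite{D}, 3.4.1 and 18.1), and
we choose diagonally again. For (iii), normalize $v$ and $v_n$. Then $c_n$ is
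the barycenter of a probability measure on normalized coefficients of the
components. Regard these as measures on the unit ball of $L^\infty(G'')$, which
is weak$^*$ compact and metrizable. Any limit measure is carried by positive
definite functions of norm at most one and has barycenter $c$. As $c$ is an
extreme point of that set, the measures converge to the point mass at $c$, and
(i) applies. For (iv), transport functions in $C_c(G'')$ by $\Phi_n$. The
normalized Haar densities converge because the products do. So the regular
representation of $G''$ is a limit of regular representations, and we apply (ii)
and (iii).

\section{\boldmath The $\HR$ Hilbert Spaces from a Contraction of $SO(2,4)$}
\subsection{\boldmath $SO(2,4)\to\HR$ Directly}
Let $(\cos\theta,\sin\theta)=(\sqrt b,\sqrt a)/\sqrt{a+b}$, $\alpha=a-b$ and
$\beta=\sqrt{ab}=1/\lambda p$. For $A=X\sin\theta+E\cos\theta$ and
$B=X\cos\theta-E\sin\theta$, Eq.(\ref{alg}) reads
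\begin{equation}\label{AB}
\begin{gathered}{}
[A_\mu,A_\nu]=i\alpha J_{\mu\nu}\;,\qquad [B_\mu,B_\nu]=0\;,\qquad
[B_\mu,A_\nu]=i(\eta_{\mu\nu}F+\beta J_{\mu\nu})\;,\\
[A_\mu,F]=i(\alpha B_\mu-\beta A_\mu)\;,\qquad [B_\mu,F]=i\beta B_\mu\;.
\end{gathered}
\end{equation}
For $\beta>0$, the generators $J_{\mu\nu}$, $F$ and $B_\mu$ span the Lie algebra
of the parabolic subgroup $P$ fixing a null line of $\mathbb R^{2,4}$. Let
$I(\tau,\kappa)$ be the representation unitarily induced from $\tau$ and the
character $F/\beta\mapsto\kappa\in\mathbb R$ of $P$. One also has to choose one
of the two characters of the center $\mathbb Z_4$ compatible with $\tau$. Either
choice will do, and we suppress it.

The generators of $I(\tau,\kappa)$ on $L^2(V)\otimes\tau$ are the familiar
conformal ones \cite{MS}, namely $\Pi_\mu$, the $J_{\mu\nu}$ of
Eq.(\ref{sigma}), $D+\kappa$ and $C_\mu+2\kappa y_\mu$, where
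\begin{equation}
D=y\cdot\Pi-2i\;,\qquad C_\mu=2y_\mu D-y^2\Pi_\mu+2S_{\mu\rho}y^\rho\;.
\end{equation}
They obey $[C_\mu,\Pi_\nu]=2i(\eta_{\mu\nu}D+J_{\mu\nu})$, $[D,\Pi]=i\Pi$ and
$[D,C]=-iC$. Hence Eq.(\ref{AB}) is realized by
$A=\Pi+\frac\alpha4(C+2\kappa y)$, $B=\frac\beta2(C+2\kappa y)$ and
$F=\beta(D+\kappa)$. We set $\kappa=\hbar/\beta$. The term $\alpha\kappa y/2$ in
$A$ then diverges when one scale is much larger than the other, but a gauge
transformation removes it. Put $\Omega=1+\frac\alpha4y^2$. The vector fields in
$\Pi_\mu$, $D$ and $C_\mu$ take $\Omega$ to $\frac\alpha2y_\mu$, $2(\Omega-1)$
and $2(\Omega-1)y_\mu$, respectively. Conjugating each generator by
$|\Omega|^{i\kappa}$ therefore gives
\res{$I(\tau,\hbar\lambda p)$ on $L^2(V)\otimes\tau$}
\begin{equation}\label{real}
A_\mu=\Pi_\mu+\frac\alpha4C_\mu\;,\qquad
B_\mu=\frac{\hbar y_\mu}{\Omega}+\frac\beta2C_\mu\;,\qquad
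F=\hbar\,\frac{2-\Omega}{\Omega}+\beta D\;.
\end{equation}

As $\alpha,\beta\to0$ we get $(B,A,F)\to(\hbar y,\Pi,\hbar)$. To return to $X$
and $E$, we conjugate by
$R_\theta=\exp[-\frac{i\theta}{2\hbar}(\hbar^2y^2+\Pi^2)]$. This product of four
oscillator propagators commutes with $L$, and takes
$\hbar y\cos\theta+\Pi\sin\theta$ to $\hbar y$ and
$\Pi\cos\theta-\hbar y\sin\theta$ to $\Pi$. Call the resulting representation
$U_{a,b}$.
\res{Convergence of the symmetry and of the dynamics}
Let $\psi=f\otimes w$, with $f$ a Schwartz function and $w$ a smooth vector of
$\tau$. For $g$ in a compact subset of $\HR$ and $a+b\le1$,
\begin{equation}\label{rate}
\|U_{a,b}(\Phi g)\psi-\Sigma(\hbar,\tau)(g)\psi\|\le\mathrm{const}\cdot(\lambda^{-2}+p^{-2})\;.
\end{equation}
Let $H$ be a symmetric polynomial of degree at most two in $X$ and $E$. Let
$H_0$ be its value in Eq.(\ref{sigma}), and $H_{a,b}$ any self-adjoint extension
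of its value on the smooth vectors of $U_{a,b}$. Then for bounded $\sigma$,
\begin{equation}\label{dyn}
\|e^{-i\sigma H_{a,b}}\psi-e^{-i\sigma H_0}\psi\|\le\mathrm{const}\cdot(\lambda^{-2}+p^{-2})\;.
\end{equation}
The constants do not depend on $\lambda/p$.\medskip

The $R_\theta$ act equicontinuously on Schwartz space, so we may prove this in
the picture of Eq.(\ref{real}). Put $\epsilon^2=a+b$, so that
$|\alpha|,\beta\le\epsilon^2$. Let $\eta_\epsilon(y)=\eta_1(\epsilon y)$, with
$\eta_1$ a smooth cutoff supported in the Euclidean unit ball and equal to one
near the origin. On its support $|\Omega-1|\le\frac14$, and $\eta_\epsilon\psi$
is a smooth vector. There each generator differs from its limit by $\epsilon^2$
times a first order operator, at most linear in $S_{\mu\nu}$. The coefficients
of that operator and their derivatives are polynomially bounded, uniformly in
$\epsilon$ and $\theta$. Moreover, $(1-\eta_\epsilon)f$ is $O(\epsilon^2)$ in
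every Schwartz seminorm. The flow $\psi_s=e^{-isH_0}\psi$ acts smoothly on
Schwartz space and leaves $w$ alone. It follows that
\begin{equation}\label{duh}
\Big\|\frac d{ds}\,e^{isH_{a,b}}\eta_\epsilon\psi_s\Big\|
=\|(H_{a,b}\eta_\epsilon-\eta_\epsilon H_0)\psi_s\|=O(\epsilon^2)\;.
\end{equation}
Integration gives Eq.(\ref{dyn}). The same estimate for $H$ linear in $X$, $E$
and $F$ gives Eq.(\ref{rate}), since $L$ acts identically in the two
representations. Note that the constant in Eq.(\ref{rate}) is locally uniform in
$\hbar\ne0$, and depends on $\tau$ and $w$ only through
$\|w\|+\sum\|S_{\mu\nu}w\|$.

The Hamiltonians covered include the free one, $\frac12E_\mu E^\mu$, the
covariant oscillator, and a uniform electromagnetic field. For the free one the
required extension always exists. It is a multiple of the difference of the
Casimir operators of $Spin(2,3)$ and its subgroup $L$, whose closures are
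self-adjoint and commute strongly \cite{NS}.

\subsection{\boldmath Passing through $ISO(1,4)$ or $ISO(2,3)$}
Equation (\ref{real}) also makes sense at $\beta=0$, $\alpha\ne0$. Then $A$ and
$J$ generate $Spin(1,4)$ or $Spin(2,3)$, while $B$ and $F$ are multiplication
operators giving the stereographic parametrization of the hyperboloid
$\alpha B^2+F^2=\hbar^2$. We have the Wigner representation of the $ISO$ group
with that momentum orbit, little group $L$, and $\zeta=\tau$. The proof of
Eq.(\ref{rate}) applies to it unchanged.

These Wigner representations are in turn limits from $SU(2,2)$, by the usual
argument \cite{MN,DR}. The space $SU(2,2)/P$ is the projective null cone
$\{Y\cdot Y=0\}$. The part with $Y^5\ne0$ has full measure and is the single
orbit $Spin(1,4)/L$. Factoring $|Y^5|^{i\kappa}$ out of the sections gives
\begin{equation}\label{dS}
I(\tau,\kappa)\big|_{Spin(1,4)}=\Ind_L^{Spin(1,4)}\tau\;,\qquad
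J_{A5}=\pm\kappa\,Y_A/Y^5+Z_A\;,
\end{equation}
with $A=0,\dots,4$ and $Z_A$ a first order operator independent of $\kappa$.
For $\kappa=m\lambda$, the operator $-J_{A5}/\lambda$ is multiplication by
$\mp mY_A/Y^5$, up to $O(1/\lambda)$ on smooth sections of compact support. The
limiting flows preserve supports, so the argument of Eq.(\ref{duh}) gives strong
convergence, for any $m\neq0$. Using $Y^4$ in place of $Y^5$ does the same for
$ISO(2,3)$.

\subsection{\boldmath No Other $SO(2,4)$ Theory Has a Quantum Limit}
We now let the representations of $SU(2,2)$ be arbitrary.
\res{Uniqueness}
Let $\lambda_n,p_n\to\infty$ in any manner, and let $\pi_n$ be irreducible
unitary representations of $SU(2,2)$. Then $\Sigma(\hbar,\tau)$ is a limit of
the $\pi_n$ if and only if, for large $n$,
\begin{equation}\label{uniq}
\pi_n\cong I(\tau_n,\kappa_n)\;,\quad\mbox{with}\quad
\frac{\kappa_n}{\lambda_np_n}\to\hbar\quad\mbox{and}\quad\tau_n\to\tau
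\end{equation}
in the Fell topology of the unitary dual of $L$.\medskip

For sufficiency, property (i) applied to $L$ gives vectors $w_n$ with convergent
coefficients and bounded $\|S_{\mu\nu}w_n\|$. We apply Eq.(\ref{rate}) to
$f\otimes w_n$ with $\hbar_n=\kappa_n/\lambda_np_n$. The coefficients of
$\Sigma(\hbar_n,\tau_n)$ factorize and converge, and (i) finishes the argument.
Necessity takes three steps.

The first step fixes the Casimir invariants. Let $Q_1$ be the quadratic
invariant of $J_{MN}$, $Q_2$ the invariant sum of squares of its $4\times4$
Pfaffians, and $Q_3$ its full Pfaffian, all symmetrically ordered. Write an
infinitesimal character as $(\chi_1,\chi_2,\chi_3)$, in coordinates where the
roots are $\pm\chi_i\pm\chi_j$. By the Harish-Chandra isomorphism, the suitably
normalized eigenvalues are
\begin{equation}
e_1+d_1\;,\qquad e_2+d_2e_1+d_3\;,\qquad\chi_1\chi_2\chi_3\;,
\end{equation}
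where $e_1=\sum\chi_i^2$, $e_2=\sum_{i<j}\chi_i^2\chi_j^2$, and the $d_i$ are
fixed constants. There are no lower terms for $Q_3$ because it is odd under
reflections. Each of the indices 4 and 5 occurs at most twice in a monomial of
$Q_1$ or $Q_2$, and exactly once in a monomial of $Q_3$. On passing to $X$, $E$
and $F$, each occurrence gives one factor of $p$ or $\lambda$. So $\beta^2Q_1$,
$\beta^2Q_2$ and $\beta Q_3$ have coefficients polynomial in $\sqrt a$ and
$\sqrt b$. Their values at $a=b=0$ are central, hence scalars in
$\Sigma(\hbar,\tau)$.

By (i), the three rescaled eigenvalues converge to these scalars along
\emph{any} irreducible sequence with the limit $\Sigma(\hbar,\tau)$. We evaluate
them on the family $I(\tau,\hbar/\beta)$, which has this limit and the
infinitesimal character $(i\hbar/\beta,l_0,l_1)$. For our $\pi_n$ it follows that
\begin{equation}\label{cas}
\beta^2e_1\to-\hbar^2\;,\qquad\beta^2e_2\to-\hbar^2(l_0^2+l_1^2)\;,\qquad
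\beta\chi_1\chi_2\chi_3\to i\hbar\,l_0l_1\;.
\end{equation}
Thus $\beta^2\prod_i(z-\chi_i^2)\to\hbar^2(z-l_0^2)(z-l_1^2)$ as polynomials in
$z$. Two of the roots stay bounded, and $\beta^2$ times the third tends to
$-\hbar^2$. So one coordinate has an imaginary part asymptotic to
$\pm\hbar/\beta$, and the other two are bounded.

The second step identifies the series. We use the reduction to real
infinitesimal character (Ref.\cite{K}, Theorem 16.10). It says that an
irreducible unitary representation of a connected linear semisimple group is
unitarily induced from a parabolic subgroup $M'A'N'$, using an irreducible
unitary representation of $M'$ with real infinitesimal character and a unitary
character of $A'$. The parameter of the latter is the imaginary part of the
infinitesimal character. There are four classes of parabolic subgroups in
$SU(2,2)$. The whole group gives zero imaginary part. The stabilizer of a null
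plane gives one proportional to $(1,1,0)$. Both are excluded by the first step.
The subgroup $P$ gives $I(\tau_n,\kappa_n)$ directly. The minimal one gives
$(\kappa,\kappa',0)$, where the Weyl group lets us take $|\kappa|\ge|\kappa'|$.
Induction in stages then gives $I(\tau_n,\kappa)$, with $\tau_n$ in the
principal series. The Weyl group also lets us reverse the sign of $\kappa_n$, at
the cost of changing $\tau_n$. Hence $\pi_n\cong I(\tau_n,\kappa_n)$ with
$\beta\kappa_n\to\hbar$. By Eq.(\ref{cas}), both Casimir invariants of $\tau_n$
converge to those of $\tau$.

The third step is needed because those invariants do not quite determine $\tau$.
We claim that each spin $j$ of $\tau$ occurs in $\tau_n$ for large $n$. Suppose
not, and take a subsequence without spin $j$ along which $\theta$ converges. The
generators $B_\mu$ and $J_{\mu\nu}$ give an exact Poincar\'e subgroup at each
$n$ and in the limit. On it $\Sigma(\hbar,\tau)$ is equivalent to
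$L^2(V)\otimes\tau$, with the momenta acting by multiplication. The translations
$e^{ix\cdot B}$ act simply transitively on the open dense orbit of the point of
$SU(2,2)/P$ opposite to the base point. So $\pi_n$ restricts to
$L^2(V)\otimes\tau_n'$, where $\tau_n'$ is $\tau_n$ conjugated by the rotation
through $\pi$ in the $(0,5)$ plane. That rotation commutes with $SU(2)$, so
$\tau_n'$ has the same spins as $\tau_n$.

By Eq.(\ref{lim}), $L^2(V)\otimes\tau$ is weakly contained in the family
$L^2(V)\otimes\tau'_n$. The open forward cone $V_+$ defines an ideal of the
Poincar\'e group $C^*$-algebra. By the imprimitivity theorem it is
\[
C_0(V_+)\rtimes L\cong C_0(\mathbb R_+)\otimes\mathcal K\otimes C^*(SU(2))\;,
\]
with $\mathcal K$ the compact operators. Its spin $j$ summand acts as zero in
every $L^2(V)\otimes\tau_n'$ but not in $L^2(V)\otimes\tau$. This contradicts
the weak containment and proves the claim.

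Now take any subsequence along which the bounded labels of $\tau_n$ converge.
Their limit is $\pm(l_0,l_1)$ or $\pm(l_1,l_0)$. Convergence of labels implies
Fell convergence, and in addition $\tau_s\to(1,0)$ as $s\uparrow1$ \cite{F}. So
the first case gives $\tau_n\to\tau$. The second differs from the first only if
the two labels are $(0,s)$ and $(s,0)$, with $s=\frac12$ or $1$. If
$\tau=(0,s)$, the $\tau_n$ would lack spin 0. If $\tau=(\frac12,0)$, they would
lack spin $\frac12$. If $\tau=(1,0)$, they must contain spin 1, so they are
nontrivial. They are then $\tau_{s_n}$ with $s_n\uparrow1$, and converge to
$\tau$. This completes the proof of Eq.(\ref{uniq}).

\section{What is Retrieved at the Quantum and Classical Levels}
Fix a route in Eq.(\ref{chain}) and sequences of contraction parameters. Call
every irreducible unitary representation of $SU(2,2)$ \emph{retrieved}. At each
later level, call an irreducible unitary representation retrieved if it is a
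limit of retrieved ones from the level before. By (iii), allowing direct
integrals of them would add nothing. We label scalar complementary series by the
dimension $\Delta$ for which the spherical function decays as $e^{-\Delta t}$ in
the rapidity $t$. For $\tau_s$ this is $\Delta=1-s$.
\res{The representations that are not retrieved}
For every route and every choice of the sequences, they are exactly\\
(a) for $ISO(1,4)$, the scalar complementary series of $Spin(1,4)$ with
$0<\Delta<1$, at zero momentum;\\
(b) for $\HR$, the $\tau_s$ with $X=E=F=0$;\\
(c) for $S(1,3)$, the $\tau_s$ with $X^c=E^c=0$ and any value of $F$, and the
one-dimensional representations with $F\ne0$;\\
(d) for $\HG$ and $\SG$, none.\medskip

The trivial representation is always retrieved. By (iv) and induction along the
route, so is every tempered one. The groups $\HG$ and $\SG$ are amenable, so all
their representations are tempered, which proves (d). For the rest, we first
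show that the listed representations are lost, and then retrieve all the other
nontempered ones.

\subsection{\boldmath A Bound on Boosts Passed Down from $SO(2,4)$}
Let $g_t\in L$ be a boost of rapidity $t>0$. We show that, at every level
containing $L$, a nontrivial retrieved representation $\pi$ satisfies
\begin{equation}\label{bound}
|\lla v,\pi(g_t)v\rra|\le\frac t{\sinh t}\,\|v\|^2\qquad
\mbox{for all rotation invariant }v\;.
\end{equation}
Getting decay from a semidirect product subgroup is a known method \cite{HT,O}.
The following direct argument gives the constant we need.

Start with $SU(2,2)$ and its Poincar\'e subgroup. By the Howe-Moore theorem
\cite{HM}, a nontrivial irreducible $\pi$ has no translation invariant vector.
So the spectral projection of the momentum $k=0$ vanishes. For $k\ne0$, the set
of $\Lambda$ taking $k$ to the time axis has zero Haar measure. Fubini's theorem
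and covariance then show that the projection of the whole time axis vanishes.
Hence $r(k)=|\vec k|$ is positive almost everywhere.

Take $k_0\ge0$, which is no restriction, and let $z$ be the cosine of the angle
between $\vec k$ and the boost. The boosted vector has energy
$\omega=k_0\cosh t+rz\sinh t$ and a spatial length $r'$, with $r'^2-\omega^2$
independent of $z$. So $\frac d{dz}\log(\omega+r')=r\sinh t/r'$. At $z=1$ we
have $\omega+r'=(k_0+r)e^t$, and at $z=-1$ we have
$\omega+r'\ge(k_0+r)e^{-t}$. The average over directions is therefore
\begin{equation}\label{avg}
\frac12\int_{-1}^1\frac r{r'}\,dz
=\frac1{2\sinh t}\Big[\log(\omega+r')\Big]_{z=-1}^{z=1}\le\frac t{\sinh t}\;.
\end{equation}
Let $\mu$ be the spectral measure of $v$, which is rotation invariant, and let
$W$ be the function $r(g_t^{-1}k)/r(k)$ of the momentum operators. Then
\[
|\lla v,\pi(g_t)v\rra|^2\le\|W^{-1/2}v\|^2\,\|W^{1/2}\pi(g_t)v\|^2
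=\int\!\frac{r(k)\,d\mu}{r(g_t^{-1}k)}\int\!\frac{r(k)\,d\mu}{r(g_tk)}\;,
\]
and Eq.(\ref{avg}) gives Eq.(\ref{bound}).

The bound passes to each later level. If a nontrivial $\rho$ is a limit of
irreducible $\pi_n$, these are nontrivial for large $n$, as otherwise all
coefficients of $\rho$ would be constant. Restrict Eq.(\ref{lim}) to $L$ and
average over $SU(2)$ on both sides. This replaces $v_n$ by its rotation
invariant part, to which the bound applies.

The spherical function of $\tau_s$ is $\sinh(st)/(s\sinh t)$, which exceeds
$t/\sinh t$. That of the scalar complementary series of $Spin(1,4)$ is
asymptotic to a positive multiple of $e^{-\Delta t}$, which violates the bound
for $\Delta<1$. A nontrivial character of $S(1,3)$ is constant on $L$. So none
of the representations in (a), (b) and (c) is retrieved.

\subsection{\boldmath $SO(2,4)\to ISO(1,4)$}
Timelike and null momenta have amenable little groups, and so give tempered
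representations. All spacelike ones were retrieved in Section 3.2. At zero
momentum we need the nontrivial nontempered representations of $Spin(1,4)$
\cite{Di}. They are the scalar complementary series with $0<\Delta<\frac32$, the
complementary series of spin $j=1,2,\dots$ with $1<\Delta<\frac32$, and for each
$j\ge1$ one constituent at the end point $\Delta=1$. The representations at
$\Delta=1$ are Fell limits of their series \cite{M}. By (ii), it is enough to
retrieve the complementary series with $1<\Delta<\frac32$ and $j=0,1,2,\dots$.

If $I(\tau_s,\kappa)$ is held fixed as $\lambda\to\infty$, its limit is its
restriction to $Spin(1,4)$, with zero momentum. By Eq.(\ref{dS}), that consists
of the square integrable $\tau_s$-valued sections on de Sitter space. We show
that for $\frac12<s<1$ it contains the complementary series with $\Delta=2-s$
and any $j$.

Let $\mathsf m_i$, $\mathsf k_i$, $\mathsf b_i$ and $\mathsf n$ be the
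anti-Hermitian generators of rotations, $(i,4)$ rotations, $(0,i)$ boosts and
the $(0,4)$ boost. The Casimir operator is
$\mathcal C=\mathsf n^2-\mathsf k^2+\mathsf b^2-\mathsf m^2$. Let $\delta$ be
the representation $(j,0)$ of $Spin(4)$. In it $\mathsf k_i=\pm\mathsf m_i$, and
its restriction to $SU(2)$ is just spin $j$. This spin occurs once in $\tau_s$.
So a section of type $\delta$ is given by a single function $\varphi(x)$ along
the curve $e^{x\mathsf n}$, with norm $\int_{\mathbb R}|\varphi|^2\cosh^3\!x\,dx$.
Conjugation by $e^{x\mathsf n}$ takes $\mathsf k_i$ to
$\mathsf k_i\cosh x\pm\mathsf b_i\sinh x$, which gives the radial part
\[
\mathcal C=\partial_x^2+3\tanh x\,\partial_x
-\frac{\sum_i\big(\delta(\mathsf k_i)\pm\tau_s(\mathsf b_i)\sinh x\big)^2}{\cosh^2x}+s^2-1\;.
\]
Here $s^2-1$ is the value of $\mathsf b^2-\mathsf m^2$ in $\tau_s$. The cross
term is proportional to the other Lorentz invariant, $\mathsf b\cdot\mathsf m$,
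which vanishes in $\tau_s$. Also $\delta(\mathsf k)^2=-j(j+1)$, and
$\tau_s(\mathsf b)^2=s^2-1-j(j+1)$ on spin $j$. Hence
\begin{equation}
\mathcal C=\partial_x^2+3\tanh x\,\partial_x+\frac{s^2-1}{\cosh^2x}+j(j+1)\;.
\end{equation}
Substitution shows that $\varphi=(\cosh x)^{-1-s}$ is an eigenfunction with
eigenvalue $\Delta(\Delta-3)+j(j+1)$, where $\Delta=2-s$. It is square
integrable exactly for $s>\frac12$. It is then a true eigenvector, since
$\mathcal C$ is essentially self-adjoint on smooth sections of compact support.

So some irreducible representation weakly contained in the restriction has this
eigenvalue and contains $\delta$. By the subrepresentation theorem \cite{K}, it
embeds in a nonunitary principal series. Frobenius reciprocity forces that to
have spin $j$, and the eigenvalue fixes its dimension as $\Delta$ or $3-\Delta$.
For $1<\Delta<\frac32$ these principal series are irreducible and are the
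complementary series we want. With (ii) and (iii), this proves (a).

\subsection{\boldmath $\HR$ and Its Classical Limit $S(1,3)$}
Section 3 retrieves every $\Sigma(\hbar,\tau)$, by each of the three routes.
The remaining representations of $\HR$ are labeled by an orbit of pairs of
four-vectors, the values of $X$ and $E$, and by $\zeta$. The little group fixes
the span of the pair pointwise. If the span contains a timelike or null vector,
or is a spacelike plane, the little group is amenable. If the span is zero, the
nontempered $\zeta$ are the trivial one and the $\tau_s$, both settled already.
There remains a spacelike line, with little group $SL(2,\mathbb R)$ and $\zeta$
trivial or in the complementary series.

Rotations of the pair $(X,E)$ are automorphisms of $\HR$. They preserve each
$\Sigma(\hbar,\tau)$ up to equivalence, as $R_\theta$ shows. So we may take the
pair to be $(k,0)$, with $k$ spacelike. After a dilation of $y$,
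$\Sigma(\hbar,\tau)$ has $X=y$, $E=\hbar\Pi$ and $F=\hbar$. As $\hbar\to0$ it
converges strongly to the representation on $L^2(V)\otimes\tau$ with $X=y$ and
$E=F=0$. Concentrating wavefunctions near the orbit of $k$, we see that the
latter weakly contains the representation induced from $(k,0)$ and
$\tau|_{SL(2,\mathbb R)}$.

It remains to find $\zeta$ inside some $\tau|_{SL(2,\mathbb R)}$. For trivial
$\zeta$ we take $\tau$ trivial. The complementary series of $SL(2,\mathbb R)$ of
dimension $0<\Delta<\frac12$ occurs discretely in $\tau_{1-\Delta}$ \cite{Mu,SV}.
(Both have the inner product kernel $|z-z'|^{-2\Delta}$, and for $2\Delta<1$
densities on the real line have finite norm in the plane.) All the
representations in question are thus weakly contained in the family
$\Sigma(\hbar,\tau)$, and (ii) proves (b).

For $S(1,3)$ the orbits and little groups are the same, with a value $f$ of $F$
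as an extra label. For $f\ne0$, a dilation of $y$ puts $\Sigma(f,\tau)$ in the
form $X^c=y$, $E^c=f\Pi/k_xk_p$ and $F=f$. Its strong limit has $X^c=y$ and
$E^c=0$. Rotations of $(X^c,E^c)$ preserve the commutator
$i\eta_{\mu\nu}F/k_xk_p$ at each stage. So the preceding argument retrieves all
representations with a spacelike line and $f\neq0$, and those with $f=0$ follow
from (ii). With zero span, the nontempered representations are the trivial one
and those listed in (c). This proves (c).

\section{\boldmath On the Nature of $\hbar$}
Kong and Payne argued from physical dimensions that the $\hbar$ of the
Heisenberg relation belongs to the representation of the symmetry, and has its
origin at the $SO(2,4)$ level \cite{KP}. Equation (\ref{uniq}) gives this an
exact form. In any irreducible unitary theory of $SU(2,2)$ with a quantum limit,
the quadratic Casimir invariant grows as $-\kappa^2$, and
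\begin{equation}
\hbar=\lim\frac{\kappa}{\lambda p}\;,
\end{equation}
with $\hbar$ the eigenvalue of $F$ in the normalization of Eq.(\ref{alg}). The
contraction parameters do not fix $\hbar$ by themselves. It is fixed by how fast
the label of the representation grows relative to them.

That label is the \emph{imaginary} part of the infinitesimal character. The
discrete series and all positive energy representations, including the massless
ladder ones, have real infinitesimal character. No sequence of them gives
$[X_\mu,E_\nu]=i\hbar\eta_{\mu\nu}$ with $\hbar\ne0$, whatever quantum numbers
are sent to infinity. So the representations needed for $SO(2,4)$ as a quantum
relativity symmetry are different from those of the states of a conformal field
theory.

\section{Concluding Remarks}
In the preceding sections we have carried the scheme of Ref.\cite{KP} from coset
spaces to Hilbert spaces. Covariant quantum mechanics is the limit of the
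theories $I(\tau,\kappa)$ of $SU(2,2)$ and of no other irreducible ones. Its
symmetry and its quadratic dynamics are reproduced with errors of order
$\lambda^{-2}+p^{-2}$. For the five groups in Table~1, the claim that $SO(2,4)$
includes the lower-level theories holds for every representation with a
nontrivial position or momentum. It fails only for the listed ones, which
violate the bound (\ref{bound}) on boosts. In particular, every Galilean theory,
quantum or classical, is retrieved, and the order of the contractions does not
matter.

Two matters are not settled here. For the intermediate group $ISO(2,3)$ we have
retrieved the tempered representations and those with little group $L$. That is
all the route through it requires, but we have not classified the rest. Also,
the uniqueness result is proved for $SU(2,2)$, which includes all tensor and
spinor representations of $SO(2,4)$, and not for its higher covering groups.

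\begin{table}[htb]
\caption{The irreducible unitary representations not retrieved from $SO(2,4)$.}
\begin{center}
\begin{tabular}{|c|c|l|}\hline\hline
Symmetry & Translation generators & Representations lost\\ \hline
$ISO(1,4)$ & $E_A=0$ & scalar complementary, $0<\Delta<1$\\ \hline
$\HR$ & $X=E=F=0$ & scalar complementary, $0<\Delta<1$\\ \hline
$S(1,3)$ & $X^c=E^c=0$, any $F$ & scalar complementary, $0<\Delta<1$\\
 & $X^c=E^c=0$, $F\ne0$ & one-dimensional\\ \hline
$\HG$, $\SG$ & & none\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
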